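\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\V}{\mathcal V}
\newcommand{\Mo}{\mathsf M}
\newcommand{\Q}{\mathcal Q}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\noindent{\bf RECOVERY OF THE COLLAPSE OF A SPHERICALLY SYMMETRIC STAR FROM THE RADIATION EMITTED AT LATE TIMES}

\bigskip\noindent Claude. Autonomous unpublished manuscript

\bigskip\noindent{\bf Abstract}

\medskip
We calculate the complete Bogolubov amplitudes of a massless scalar field for an initially static spherical star that collapses to a black hole. The potential barrier is retained, the angular momentum is arbitrary, and the initial gravitational field need not be weak. The late radiation is thermal up to a power-law tail, whose first coefficient measures the Love number of the star. We prove that the two-point function after any given retarded time determines the amplitudes at all frequencies. Two partial waves determine the metric everywhere outside the event horizon, the stellar interior included.

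\section{Introduction}

A star that collapses to a black hole of mass $M$ ends up radiating at the temperature $\kappa/2\pi$, $\kappa=1/4M$, whatever its previous history (Hawking 1975; Wald 1975). Calogeracos (2004, hereafter C) stressed that the Bogolubov amplitudes nevertheless belong to the spacetime as a whole, and derived the thermal spectrum from the large $\omega'$ behaviour of the complete amplitude $\beta(\omega,\omega')$. That calculation treats $s$ waves on a ball of dust, omits the barrier, and needs a weak initial field.

The thermal limit is by now well established with the barrier included (Fredenhagen and Haag 1990; Bachelot 1999; Alford 2021; Gralla, Mizuno and Salamat 2026). Recent work concerns the approach to the limit, which backscattering slows to a power law (Gholizadeh Siahmazgi, Anderson and Fabbri 2025; Wilson 2026). For $s$ waves and a null shell, Gholizadeh Siahmazgi et al.\ (2026) find a $u^{-4}$ correction to the luminosity, and they suggest that such transients carry information about the formation of the hole. In a two-dimensional shell model, Xenos, Anastopoulos and Terzis (2026) find one parameter of the initial configuration in the correlations of detectors at finite radius.

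We show that the late radiation at infinity determines the {\it entire} collapse outside the horizon. The field is massless, minimally coupled and in the {\it in} vacuum, and the star is any of those described in section 2. There are three results, of which the last is the main one.

\medskip
(a) In every partial wave $\ell$, and for any initial compactness, the amplitudes have the exact form (\ref{ab}), and
\begin{equation}
\int_0^\Lambda|\beta(\omega,\omega')|^2d\omega'=\frac{n(\omega)}{2\pi\kappa}\ln\Lambda+{\rm const}+o(\Lambda^{-1/2}),\qquad n(\omega)=\frac{\gamma(\omega)}{e^{2\pi\omega/\kappa}-1}.
\label{resa}
\end{equation}
Here $\gamma$ is the transmission probability of the barrier, so that $n$ is Hawking's spectrum.

(b) The power $L(\tau)$ registered in one mode $(\ell,m)$ at retarded time $\tau$, by a receiver with any smooth response of finite duration and unit integral, approaches its thermal value $L_H$ according to
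\begin{equation}
L(\tau)-L_H=\frac{(2\ell+1)M}{\pi}\left[\frac{(\ell+1)!}{(2\ell+1)!!}\right]^2\frac{\lambda+o(1)}{\tau^{2\ell+4}}.
\label{resb}
\end{equation}
The constant $\lambda$, defined in (\ref{love}), is the scalar Love number of the star {\it before} the collapse. It vanishes for $\ell=0$. For $\ell\geq1$ it is strictly negative if the initial pressures are non-negative.

(c) {\it Suppose that in some partial wave two stars give the same two-point function at future null infinity for $u,u'>u_0$, with $u_0$ as late as we please. Then they have the same mass and, in that partial wave, the same $\alpha(\omega,\omega')$ and $\beta(\omega,\omega')$ at all frequencies. If this happens for $\ell=0$ and for one other $\ell$, the two spacetimes are isometric outside their event horizons. The conclusions persist if the two-point functions only agree up to exponentially decaying terms, in the sense of (\ref{hyp}).}

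\medskip
Sections 2 and 3 describe the geometry and the modes. Sections 4, 5 and 6 prove (a), (b) and (c) in turn. The idea behind (c) is to write the deviation from thermality as an integral over the branch cut responsible for Price's tails, and then to continue its density around zero frequency. Appendix A relates the results and methods to earlier work, and Appendix B contains four auxiliary arguments.

Note: we use units with $\hbar=G=c=1$.

\section{A collapsing spherical star}

In the Schwarzschild exterior let $x=r+2M\ln(r/2M-1)$, $u=t-x$ and $v=t+x$. We carry $u$ and $v$ into the star along radial light rays, which also defines $t$ and $x$ there. The centre is a curve $v=p(u)$, with $p\to v_H$ as $u\to\infty$. The region outside the event horizon is $v\geq p(u)$, and its metric is
\begin{equation}
ds^2=\Omega^2du\,dv-r^2d\Sigma^2,
\end{equation}
where $d\Sigma^2$ is the metric of the unit sphere. A partial wave $Y_{\ell m}\psi/r$, with $Y_{\ell m}$ real, obeys
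\begin{equation}
4\partial_u\partial_v\psi+\V\psi=0,\qquad \V=-\frac{4\,\partial_u\partial_vr}{r}+\frac{\ell(\ell+1)\Omega^2}{r^2}.
\label{wave}
\end{equation}
We make two assumptions.

(i) The star has bounded radius and is static before some time. Its surface is timelike and crosses $r=2M$ at a finite advanced time $v_0$. The function $\Omega$ is continuous and positive, and $r$ is $C^1$ and vanishes only at the centre.

(ii) The centre and the horizon are regular in the following sense. There are coordinates
\[
U=T-X=\zeta(p(u)),\qquad V=T+X=\zeta(v),
\]
where $\zeta$ is linear at early times, $\zeta(v_H)=0$ and $\zeta'(v_H)=1$. Both $\zeta$, and $-e^{-\kappa u}$ regarded as a function of $U\leq0$, have positive and locally Lipschitz derivatives. Equation (\ref{wave}) takes the form
\begin{equation}
\left(\partial_T^2-\partial_X^2+\frac{\ell(\ell+1)}{X^2}+W\right)\psi=0,
\label{reg}
\end{equation}
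with $W$ bounded on compact subsets of $X\geq0$, $U\leq0$.

Assumption (ii) holds for every smooth collapse obeying (i). It also holds for the dust ball of C, released from any radius greater than $2M$ (Appendix B.1). It implies
\[
-U=Ee^{-\kappa u}\,(1+O(U))
\]
with a constant $E>0$, the last factor being Lipschitz in $U$.

We put $t=0$ so early that the star is static for $t\leq0$ and the ray $v=v_H$ has not yet reached it. We also fix $x_0>v_0$ such that $x\geq x_0$ is always outside the star. When two stars are compared, the same choices serve for both.

\section{Construction of the modes}

In a static region a wave $e^{-i\omega t}y(x)$ satisfies
\begin{equation}
-y''+\V y=\omega^2y,
\label{rad}
\end{equation}
where in vacuum $\V=(1-2M/r)\left(\ell(\ell+1)/r^2+2M/r^3\right)$. We use three solutions.

The first, $\phi(\omega,x)$, is regular at the centre of the static star, with a leading coefficient independent of $\omega$. It is even and entire in $\omega$, and real for real $\omega$. The other two belong to the Schwarzschild potential: $h\sim e^{-i\omega x}$ at the horizon and $f\sim e^{i\omega x}$ at infinity. The function $e^{i\omega x}h$ is smooth in $r\geq2M$ and holomorphic in $\im\omega>-\kappa$. The function $f$ is holomorphic on the Riemann surface of $\ln\omega$. Unless stated otherwise we take it on the principal sheet, $-\pi/2\leq\arg\omega\leq3\pi/2$.

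With $[y,z]=yz'-y'z$, evaluated outside the star, we define
\[
a=[h,f],\qquad j=[\phi,f],\qquad w=[h,\phi].
\]
Positivity of the energy and conservation of flux exclude zeros of $a$ and $j$ in $\im\omega\geq0$, $\omega\neq0$.

We take from ordinary scattering theory the behaviour as $|\omega|\to\infty$ in a horizontal strip (Newton 1982, chapter 12; Olver 1974). There $e^{i\omega x}h$ and $e^{-i\omega x}f$ have differentiable expansions $1+O(1/\omega)$, $\phi$ has the asymptotics of the free regular solution, $a/2i\omega\to1$, and $|j|$ is of exact order $|\omega|^{-\ell}$. Below, ``polynomially bounded'' always refers to closed horizontal strips.

At $\omega=0$ the vacuum solutions are $y_+\propto rP_\ell(r/M-1)$ and $y_-\propto rQ_\ell(r/M-1)$, normalized to behave as $r^{\ell+1}$ and $r^{-\ell}$. A regular static field that decays at infinity vanishes, by the energy identity. Hence we may normalize $\phi$ so that outside the star
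\begin{equation}
\phi(0,x)=y_++\lambda y_-.
\label{love}
\end{equation}
For $\ell=0$ we have $\phi(0,x)=r$ and $\lambda=0$. Also $h(0,x)=c_hy_+$ with $c_h>0$. Appendix B.2 shows that $(-i\omega)^\ell f\to(2\ell-1)!!\,y_-$ as $\omega\to0$, so that
\begin{equation}
a\simeq c_hj\simeq-c_h(2\ell+1)!!\,(-i\omega)^{-\ell},\qquad w(0)=-(2\ell+1)c_h\lambda.
\label{low}
\end{equation}
We can therefore fix $0<\delta<k_0<\kappa/2$ such that $1/a$ is bounded on the part $\im\omega\geq-\delta$ of the principal sheet.

We shall need the other sheets too. Put
\[
f_n(s)=f\left(e^{i\pi(n+1/2)}s\right),\qquad j_n=[\phi(is),f_n],\qquad a_n=[h(-is),f_n].
\]
All the $f_n$ solve (\ref{rad}) with $\omega^2=-s^2$, and $s\to e^{i\pi}s$ sends $f_n$ to $f_{n+1}$. For $s>0$, $a_{-1}$ and $a_1$ are the values of $a$ on the right and left banks of the negative imaginary axis. Continuing the relation $[f(-k),f(k)]=2ik$ we obtain
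\begin{equation}
[f_n,f_{n+1}]=2(-1)^ns,\qquad f_{n+1}-f_{n-1}=q_n(s)f_n.
\label{stokes}
\end{equation}
The second equation follows from the first and defines $q_n$.

Let $\Mo$ continue a vacuum solution once anticlockwise round a large circle in the complex $r$ plane. This operator preserves Wronskians and is entire in $\omega^2$. Since $y_\pm$ are single-valued at large $r$, we have $\Mo=1+O(\omega^2)$. Now $f$ is singled out by its behaviour $e^{i\omega x}$ along $\arg r=\pi/2-\arg\omega$, and one circuit adds $4\pi iM$ to $x$. Thus $f(e^{2\pi i}\omega)=e^{4\pi M\omega}\Mo f(\omega)$, that is,
\begin{equation}
f_{n+2}=c_n\Mo f_n,\qquad c_n=\exp\left(4\pi i(-1)^nMs\right).
\label{mono}
\end{equation}
In particular
\begin{equation}
\frac{a_1}{a_{-1}}=1-4\pi iMs+O(s^2),\qquad \frac{j_1}{j_{-1}}=1-4\pi iMs+O(s^2).
\label{ratio}
\end{equation}
So $q_0$, and with it every $q_n$, is not identically zero.

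For real $k$ the {\it in} mode is the solution that for $t\leq0$ equals $e^{-ikt}\varphi(k,x)$, where
\[
\varphi=\frac{2ik\,\phi}{j(k)}=f(-k)+S(k)f(k),\qquad S(k)=-\frac{j(-k)}{j(k)}.
\]
The second form of $\varphi$ holds outside the star. There are no bound states, so these modes are complete and
\begin{equation}
\int_0^\infty\Big|\int y\varphi\,dx\Big|^2\frac{dk}{2\pi}=\int|y|^2dx,\qquad
\int_0^\infty k^2\Big|\int y\varphi\,dx\Big|^2\frac{dk}{2\pi}=\int\left(|y'|^2+\V|y|^2\right)dx.
\label{pars}
\end{equation}
The reflection amplitude of the black hole is $R(k)=-[h(k),f(-k)]/a(k)$. Wronskian identities give
\begin{equation}
1-|R|^2=\frac{4k^2}{|a|^2}=\gamma,\qquad R-S=-\frac{2ik\,w}{aj}.
\label{RS}
\end{equation}

Let $\psi_k(u)$ be the outgoing part of the {\it in} mode at future null infinity. The modes $e^{-i\omega u}/\sqrt{4\pi\omega}$ define the {\it out} operators, and in the convention of C
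\begin{equation}
\alpha=\frac1{2\pi}\sqrt{\frac{\omega}{\omega'}}\int e^{i\omega u}\psi_{\omega'}\,du,\qquad
\beta^*=\frac1{2\pi}\sqrt{\frac{\omega}{\omega'}}\int e^{i\omega u}\psi_{-\omega'}\,du.
\label{defab}
\end{equation}

\section{Calculation of the complete amplitudes}

We begin by propagating an outgoing wave backwards through the star. For large $\im\omega$ let $\Xi=e^{i\omega t}h(\omega,x)$ in $v\geq v_0$. We extend $\Xi$ to the compact region $\mathcal K=\{t\geq0,\ v\leq v_0,\ U\leq0\}$ as the regular solution of (\ref{reg}) that vanishes on $U=0$. We compare it with
\begin{equation}
\Xi^0=F(U)-(-1)^\ell F(V)-\int_{-1}^1P_\ell'(y)F(T-Xy)\,dy,\qquad F(z)=\theta(-z)\left(\frac{-z}{E}\right)^{-i\omega/\kappa}.
\label{free}
\end{equation}
This solves (\ref{reg}) with $W=0$. Indeed for $F=e^{-ikz}$ the expression is $e^{-ikT}$ times a multiple of the regular Riccati--Bessel function of $kX$, and the general case follows by superposition.

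For $\im\omega>-\kappa/2$ the function $F$ is locally square integrable. The product of $F$ with a Lipschitz function vanishing at $z=0$ then has a locally square integrable derivative. So does the integral in (\ref{free}), away from $X=0$. Consequently $\Xi-\Xi^0$ has finite energy on $v=v_0$, vanishes on $U=0$, and solves (\ref{reg}) with the source $-W\Xi^0\in L^2(\mathcal K)$.

The energy inequality now defines $\Xi-\Xi^0$ throughout $\im\omega>-\kappa/2$, as a holomorphic and polynomially bounded family of waves of finite energy. The remark on Lipschitz factors also lets us replace $F(V)$ by $F(v-v_H)$. On $t=0$ we thus have
\begin{equation}
\Xi=(-1)^{\ell+1}F_1(v)+\mbox{a wave of locally finite energy}.
\label{split}
\end{equation}
Here $F_1$ is $F(v-v_H)$ multiplied by a smooth cutoff that equals 1 near $v_H$ and is supported outside the star.

Next let $\Phi$ be the solution equal to $e^{-ikt}\phi(k,x)$ for $t\leq0$. In $x\geq x_0$ the difference $\Phi-e^{-ikt}\phi$ vanishes for $t<x-x_0$. For large $\im\omega$ its Laplace transform is therefore a decaying solution of (\ref{rad}):
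\begin{equation}
\hat\Phi\equiv\int_0^\infty e^{i\omega t}\Phi\,dt=\frac{i\phi(k,x)}{\omega-k}-\frac{iN(\omega,k)}{(\omega-k)a(\omega)}f(\omega,x).
\label{lap}
\end{equation}
This defines $N$. Apply Green's identity to $\Xi$ and $\Phi$ in $t\geq0$, $x\leq x_0$. There is no flux through the centre or the horizon, and none at late times because $\Xi=O(e^{-u\im\omega})$. Thus $[h(\omega),\hat\Phi]_{x_0}$ equals the integral on the right of
\begin{equation}
N(\omega,k)=[h(\omega),\phi(k)]_{x_0}+i(\omega-k)\int_{x\leq x_0}(\partial_t\Xi+ik\Xi)_{t=0}\,\phi(k,x)\,dx,
\label{N}
\end{equation}
and the formula follows. By (\ref{split}), $N$ is holomorphic for $\im\omega>-\kappa/2$ and all complex $k$, and is polynomially bounded. Moreover
\begin{equation}
N(k,k)=w(k).
\label{diag}
\end{equation}

Inverting (\ref{lap}) and letting $x\to\infty$ at fixed $u$ we find, as a distribution in $u$,
\begin{equation}
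\psi_k(u)=S(k)e^{-iku}+\int\frac{d\omega}{2\pi}\frac{B(\omega,k)}{a(\omega)}e^{-i\omega u},\qquad B=\frac{2kN(\omega,k)}{(\omega-k)j(k)}.
\label{out}
\end{equation}
The path is any horizontal line above the real axis. Hence (\ref{defab}) gives
\begin{equation}
\alpha=S(\omega)\delta(\omega-\omega')+\frac{\sqrt{\omega\omega'}\,N(\omega,\omega')}{\pi(\omega-\omega'+i0)a(\omega)j(\omega')},\qquad
\beta^*=-\frac{\sqrt{\omega\omega'}\,N(\omega,-\omega')}{\pi(\omega+\omega')a(\omega)j(-\omega')}.
\label{ab}
\end{equation}
The final black hole enters through $a$, the initial star through $j$, and the collapse through $N$.

We turn to large real $k$. Let $\chi$ be a smooth cutoff equal to 1 for $x\leq x_0$ and to 0 for large $x$. Since $N$ does not depend on the endpoint used in (\ref{N}), we may average over that endpoint with weight $-\chi'$. This gives
\[
B=\frac{-i}{\omega-k}\int(2\chi'h'+\chi''h)\varphi\,dx+\int\chi\,(\partial_t\Xi+ik\Xi)\varphi\,dx.
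\]
By (\ref{pars}) and Hardy's inequality, the first integral and the finite-energy part of the second are square integrable in $k$. There remains $(-1)^{\ell+1}\int F_1(ik\varphi-\varphi')dx$. On the support of $F_1$ we have
\[
ik\varphi-\varphi'=(2ik+c(x))e^{-ikx}+O(1/k)
\]
with $c$ smooth, so every contribution except that of $2ik$ is square integrable. Removing the cutoff from $F_1$ changes that contribution by a rapidly decreasing function of $k$ and leaves Euler's integral. Therefore
\begin{equation}
B=b_0+b_1+\frac{b_2}{\omega-k},\qquad b_0=2(-1)^\ell e^{-ikv_H}\,\Gamma\!\left(1-\frac{i\omega}{\kappa}\right)(-ikE)^{i\omega/\kappa}.
\label{UV}
\end{equation}
Here $b_1$ and $b_2$ are holomorphic and polynomially bounded in $\im\omega>-\kappa/2$, with values in $L^2(|k|\geq k_0)$.

For $\omega,\omega'>0$ we have $|b_0(\omega,-\omega')|^2=(8\pi\omega/\kappa)/(e^{2\pi\omega/\kappa}-1)$, so $b_0$ alone gives $|\beta|^2=n(\omega)/2\pi\kappa\omega'$. By the Cauchy--Schwarz inequality the other terms of $|\beta|^2$ are integrable, and their integral over $\omega'>\Lambda$ is $o(\Lambda^{-1/2})$. There is no divergence at $\omega'=0$, by (\ref{low}) and (\ref{ab}). This proves (a).

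\section{Calculation of the late-time correlations}

The observable at infinity is $\partial_u\psi$. We therefore smear $\psi$ with real smooth functions $g$ of compact support and zero integral. Write $\psi(g)=\int g\psi\,du$, $\tilde g(\omega)=\int ge^{-i\omega u}du$ and $g^\tau(u)=g(u-\tau)$. The commutator is the same for all stars, and the symmetrized two-point function is
\begin{equation}
G(g_1,g_2)=\int_{-\infty}^\infty\frac{dk}{8\pi|k|}\,\psi_k(g_1)\psi_{-k}(g_2).
\label{G}
\end{equation}
Its thermal counterpart is
\[
G_H(g_1,g_2)=\int_{-\infty}^\infty\frac{d\omega}{8\pi|\omega|}\left(1+2n(|\omega|)\right)\tilde g_1(\omega)\tilde g_2(-\omega).
\]
We shall prove that as $\tau\to\infty$
\begin{equation}
G(g_1^\tau,g_2^\tau)=G_H(g_1,g_2)+\int_0^\delta\!\!\int_0^\delta D(s,s')\,\tilde g_1(-is)\tilde g_2(-is')\,e^{-(s+s')\tau}ds\,ds'+O(e^{-\delta\tau}),
\label{tail}
\end{equation}
where
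\begin{equation}
D=\frac{\rho(s)\rho(s')}{s+s'}\Big\{Z(s)N(-is',is)+Z(s')N(-is,is')+H(s,s')\Big\}.
\label{D}
\end{equation}
The function $H$ is holomorphic for $|s|,|s'|<k_0$, and
\begin{equation}
\rho=\frac1{2\pi i}\left(\frac1{a_{-1}}-\frac1{a_1}\right),\qquad
Z=\frac i2\,\frac{a_1+a_{-1}}{j_1-j_{-1}}+w(-is)\,I(s),
\label{Z}
\end{equation}
\begin{equation}
I(s)=\frac s\pi\int_0^{k_0}\frac{\mu(k)\,dk}{s^2+k^2},\qquad \mu(k)=\frac{k}{j(k)j(e^{i\pi}k)}.
\label{I}
\end{equation}

Let $\mathcal L$ be the path that comes from the left along $\im\omega=-\delta$, runs up the left bank of the cut to the origin and down the right bank, and continues along $\im\omega=-\delta$. We lower the path in (\ref{out}) to $\mathcal L$. By (\ref{diag}) and (\ref{RS}) the residue at $\omega=k$ changes $S$ into $R$:
\[
\psi_k(g)=R(k)\tilde g(k)+d_k(g),\qquad d_k(g)=\int_{\mathcal L}\frac{d\omega}{2\pi}\frac{B(\omega,k)}{a(\omega)}\tilde g(\omega).
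\]
The two banks contribute $\int_0^\delta\rho(s)B(-is,k)\tilde g(-is)ds$ to $d_k$.

This deformation and those below are allowed because $\tilde g$ decreases rapidly in horizontal strips, the other factors are polynomially bounded, and the singularities at the origin are integrable. Translation multiplies $\tilde g$ by $e^{-i\omega\tau}$. In an absolutely convergent integral over $\mathcal L\times\mathcal L$, everything except the product of the banks is therefore $O(e^{-\delta\tau})$. We divide (\ref{G}) into four parts.

{\it The $RR$ term.} This is independent of $\tau$. It has the form of $G_H$, with $1-\gamma$ in place of $1+2n$.

{\it The cross terms.} For $\sigma\in\mathcal L$ the function $B(\sigma,-k)/k$ is holomorphic in $\im k<0$. In the term $R(k)\tilde g_1(k)d_{-k}(g_2)$ we may thus move each half of the $k$ axis to the corresponding half of $\mathcal L$. Because of the factor $k/|k|$ the values of $R$ on the two banks add. These values are $-a_0/a_{\pm1}$, so the contribution to $D$ is
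\[
\frac{a_0}{4\pi j_0}\left(\frac1{a_1}+\frac1{a_{-1}}\right)\frac{\rho(s')N(-is',is)}{s+s'}.
\]
By (\ref{stokes}), $\rho=q_0a_0/(2\pi ia_1a_{-1})$ and $q_0j_0=j_1-j_{-1}$. This yields the first term of $Z(s)$ in (\ref{D}). The other cross term yields the first term of $Z(s')$.

{\it The $dd$ term for $|k|\leq k_0$.} Its contribution to $D$ is
\[
\frac{\rho(s)\rho(s')}{s+s'}\int_{-k_0}^{k_0}\frac{dk}{2\pi}\,\mu(|k|)\,N(-is,k)N(-is',-k)\left(\frac1{s-ik}+\frac1{s'+ik}\right).
\]
With the first fraction we replace the product $NN$ by its value at $k=-is$, namely $w(-is)N(-is',is)$. With the second we use its value at $k=is'$. This gives the second terms of $Z(s)$ and $Z(s')$. The remaining difference quotients are holomorphic and belong to $H$.

{\it The $dd$ term for $|k|\geq k_0$.} We insert (\ref{UV}). Since $|b_0|$ varies as $|k|^{-\im\omega/\kappa}$ and $k_0<\kappa/2$, every product except $b_0b_0$ is integrable against $dk/|k|$. These integrals are polynomially bounded on $\mathcal L\times\mathcal L$ and holomorphic for $|\omega|,|\sigma|<k_0$, so they contribute only to $H$. For the $b_0b_0$ product we first raise both paths above the real axis, where
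\[
\int_{|k|\geq k_0}\frac{dk}{8\pi|k|}\,b_0(\omega,k)b_0(\sigma,-k)=\frac{i\Theta(\omega,\sigma)}{\omega+\sigma},
\]
\[
\Theta=\frac\kappa\pi\,\Gamma\!\left(1-\frac{i\omega}\kappa\right)\Gamma\!\left(1-\frac{i\sigma}\kappa\right)\cosh\frac{\pi(\omega-\sigma)}{2\kappa}\;(k_0E)^{i(\omega+\sigma)/\kappa}.
\]
We put $\sigma$ on the real axis and lower $\omega$ to $\mathcal L$. Since $\Theta(\omega,-\omega)=\omega\coth(\pi\omega/\kappa)$, the residue at $\omega=-\sigma$ has the form of $G_H$, with $\gamma\coth(\pi|\omega|/\kappa)$ in place of $1+2n$. Added to the $RR$ term it gives exactly $G_H$. We then lower $\sigma$ to $\mathcal L$ without meeting a pole, which adds $-\Theta(-is,-is')$ to $H$. This completes the proof of (\ref{tail}).

\medskip
To obtain (b) we let $s,s'\to0$. The function $I$ is bounded, so (\ref{low}) and (\ref{ratio}) give
\begin{equation}
\rho\simeq\frac{2M(-1)^\ell s^{\ell+1}}{c_h(2\ell+1)!!},\qquad Z\simeq-\frac{c_h}{4\pi Ms}.
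\label{rho}
\end{equation}
Since $N(0,0)=w(0)$, we find
\[
D=\frac{(2\ell+1)M}{\pi[(2\ell+1)!!]^2}\,(ss')^\ell\,\left(\lambda+o(1)\right).
\]
A receiver with response $\eta$, $\int\eta\,du=1$, registers the power
\[
L(\tau)=\Big\langle:\!\Big(\int\eta(u-\tau)\,\partial_u\psi\,du\Big)^2\!:\Big\rangle.
\]
This corresponds to $g_1=g_2=-\eta'$, for which $\tilde g(-is)\simeq-s$. Each of the two integrations in (\ref{tail}) then gives $(\ell+1)!/\tau^{\ell+2}$ to leading order, and (\ref{resb}) follows. The sign of $\lambda$ is derived in Appendix B.4.

\section{Recovery of the collapse}

We mark the quantities of a second star by a check. The hypothesis of (c), in its weaker form, is that for some $\epsilon>0$ and all $g_1,g_2$
\begin{equation}
G(g_1^\tau,g_2^\tau)-\check G(g_1^\tau,g_2^\tau)=O(e^{-\epsilon\tau}).
\label{hyp}
\end{equation}
The limit $\tau\to\infty$ gives $n=\check n$. Since $\int n\,d\omega$ is a positive constant divided by $M$, the masses are equal. The stars thus share $h$, $f_n$, $a_n$, $q_n$, $\rho$ and $\Mo$. We may assume $\epsilon\leq\delta$.

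\medskip
{\it The density.} Subtract the two equations (\ref{tail}). For $0<y<2\delta$ let $J(y)$ be the integral of $(D-\check D)\tilde g_1\tilde g_2$ along the segment $s+s'=y$. Then $\int J(y)e^{-y\tau}dy=O(e^{-\epsilon\tau})$. A Laplace transform in $\tau$ shows that $\int J(y)\,dy/(y+z)$ extends holomorphically to ${\rm Re}\,z>-\epsilon$. Its jump across the negative axis vanishes there, so $J(y)=0$ for $y<\epsilon$.

Take for $g_1$ and $g_2$ derivatives of non-negative bumps, so that $\tilde g_i(-is)\neq0$ for $s>0$. Translating $g_1$ alone by $b$ inserts the factor $e^{-bs}$ in $J$, with $b$ arbitrary. It follows that $D=\check D$ for $s+s'<\epsilon$. By (\ref{rho}), the braces in (\ref{D}) agree for all small positive $s,s'$.

\medskip
{\it Continuation round the origin.} The function $I$ is holomorphic for $|\arg s|<\pi/2$. When $\arg s$ passes $\pi/2$, a pole crosses the path in (\ref{I}), and its residue gives
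\begin{equation}
I(e^{i\pi}s)=-I(s)+\mu_0,\qquad \mu_n\equiv\mu\left(e^{i\pi(n+1/2)}s\right)=\frac{(-1)^nis}{j_nj_{n+1}}.
\label{Icont}
\end{equation}
Thus $Z$ is meromorphic on all sheets over $0<|s|<k_0$. Let $\Delta$ denote the increment under $s\to e^{2\pi i}s$ at fixed $s'$. Apart from $Z(s)$, everything in the braces is single-valued in $s$. Hence
\begin{equation}
\Delta Z(s)\,N(-is',is)=\Delta\check Z(s)\,\check N(-is',is).
\label{key}
\end{equation}
The unknown function $H$ has dropped out.

To evaluate $\Delta Z$ put $e_n=f_n/j_n$. As $[\phi,e_n]=1$, the difference $e_{n+1}-e_n$ is a multiple of $\phi$, and (\ref{stokes}) shows that it equals $2i\mu_n\phi$. Then (\ref{Icont}) gives
\[
\phi\,\Delta I=(\mu_1-\mu_0)\phi=-\frac i2\,(e_2-2e_1+e_0).
\]
Next we write
\[
Z=\Big[h(-is),\ \frac i2\,\frac{f_1+f_{-1}}{j_1-j_{-1}}+I\phi\Big]
\]
and use the following consequences of (\ref{stokes}):
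\[
\frac{f_1+f_{-1}}{j_1-j_{-1}}=\frac{2f_1}{j_1-j_{-1}}-e_0,\qquad \frac{f_3+f_1}{j_3-j_1}=\frac{2f_1}{j_3-j_1}+e_2.
\]
The terms in $e_0$ and $e_2$ cancel, leaving
\[
\Delta Z=ia_1\left(\frac1{j_3-j_1}-\frac1{j_1-j_{-1}}+\frac1{j_1}\right)=ia_1\,\frac{j_1^2-j_{-1}j_3}{q_0q_2\,j_0j_1j_2}.
\]
Any four solutions satisfy
\begin{equation}
[y_1,y_3][y_2,y_4]-[y_1,y_4][y_2,y_3]=[y_1,y_2][y_3,y_4].
\label{pl}
\end{equation}
We apply this to $\Mo^{-1}\phi,\ \phi,\ f_{-1},\ f_1$. With (\ref{mono}) and $[f_{-1},f_1]=-2sq_0$ we get $j_1^2-j_{-1}j_3=-2sq_0c_1\Q$, where $\Q=[\phi,\Mo\phi]$. Therefore
\begin{equation}
\Delta Z=-\frac{2is\,c_1a_1}{q_2}\,\frac{\Q}{j_0j_1j_2}.
\end{equation}
The first factor is common to the two stars and is not identically zero. So (\ref{key}) becomes
\begin{equation}
\frac{\Q\,N(-is',is)}{j_0j_1j_2}=\frac{\check\Q\,\check N(-is',is)}{\check\jmath_0\check\jmath_1\check\jmath_2}.
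\label{inv}
\end{equation}
The function $\Q$ is entire, and Appendix B.3 shows that for no star does it vanish identically. Nor does $N$. Indeed $N(k,k)=w(k)\neq0$ for real $k\neq0$, because $h$ carries flux and the real solution $\phi$ does not.

\medskip
{\it The initial star.} Choose a small $s'$ with $N(-is',\cdot)\not\equiv0$. Put $\xi_n=j_n/\check\jmath_n$ and $\Pi_n=\xi_n\xi_{n+1}\xi_{n+2}$. By (\ref{inv}), $\Pi_0$ is single-valued in $s$, so $\Pi_{n+2}=\Pi_n$. Hence
\[
\frac{\xi_6}{\xi_0}=\frac{\Pi_4}{\Pi_3}\,\frac{\Pi_1}{\Pi_0}=1.
\]
By (\ref{pl}) this means $[\phi,\check\phi]\,[f_0,f_6]=0$.

Since $\det\Mo=1$, we have $\Mo^3=(({\rm tr}\,\Mo)^2-1)\Mo-{\rm tr}\,\Mo$. Together with (\ref{stokes}) and (\ref{mono}) this gives
\[
[f_0,f_6]=2s\,q_1c_0^2\left(({\rm tr}\,\Mo)^2-1\right).
\]
This is not identically zero, because ${\rm tr}\,\Mo=2$ at $s=0$. Thus $[\phi,\check\phi]\equiv0$. Outside the stars, therefore, $\check\phi=m(k)\phi$ with $m$ even, entire and free of zeros. In particular $\check S=S$.

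\medskip
{\it The amplitudes.} We now have $\check\jmath_n=mj_n$ and $\check\Q=m^2\Q$. Equation (\ref{inv}) and analytic continuation give $\check N(\omega,k)=m(k)N(\omega,k)$. So $N/j$ is the same for both stars, and by (\ref{ab}) so are $\alpha$ and $\beta$.

\medskip
{\it The metric.} By (\ref{lap}) the {\it in} modes agree at all times in $x\geq x_0$. They are complete, so the field commutators, and hence the retarded Green functions, agree between points of that region.

Take a point $(u,v)$ with $x<x_0$ and $v>\max(p(u),\check p(u))$. Let $y'$ and $y$ be the points where the ingoing and the outgoing ray through it meet $x=x_0$. The null rectangle between $y'$ and $y$ avoids both centres. In it the retarded Green function is a fixed multiple of the Riemann function $K$ of (\ref{wave}), which is Lipschitz and equals 1 at null separation. Subtracting the two wave equations gives
\[
0=K(y,y')-\check K(y,y')=-\frac14\iint K(y,z)\,(\V-\check\V)(z)\,\check K(z,y')\,du_z\,dv_z.
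\]
The integrand is supported in the triangle $u_z\leq u$, $v_z\geq v$, $x_z\leq x_0$.

Apply $\partial_u\partial_v$ to this identity. It expresses $(\V-\check\V)(u,v)$ as a sum of integrals of $\V-\check\V$, with bounded kernels, over the triangle and its two null sides. Fix one such triangle, and let $A(x)$ be the essential supremum of $|\V-\check\V|$ over its part with $x_z\geq x$. Then $A(x)\leq{\rm const}\int_x^{x_0}A$, and Gronwall's inequality gives $A=0$. So $\V=\check\V$ wherever both are defined.

For $\ell=0$ the functions $r$ and $\check r$ now solve the same equation (\ref{wave}), with the same Cauchy data on $x=x_0$. They therefore agree in every such triangle. Each vanishes exactly at its own centre, so $p=\check p$. Finally, the equality of $\V$ for one $\ell\geq1$ gives $\Omega=\check\Omega$. This proves (c).

\section{Conclusion}

The thermal form of the complete Bogolubov amplitude needs neither a weak initial field nor the neglect of the barrier. The limiting spectrum depends on the mass alone, but the approach to it does not. For $\ell\geq1$ the first correction to the power measures the tidal response of the star that has disappeared. The correlations after any retarded time determine the amplitudes, and through them the metric up to the event horizon. The global character of the amplitudes, on which C insisted, thus has a precise expression: within the class considered, one cannot change the early part of a collapse and leave the late radiation unchanged.

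The scope of the result should be kept in mind. It is a uniqueness statement about exact correlation functions, and we claim no stability under errors of measurement. The background is classical and spherical, and the star is initially static. Nothing is asserted about the region behind the horizon or about the unitarity of evaporation.

\bigskip\noindent{\bf Appendix A: Relation to earlier work}

\medskip
The approximation of C amounts to setting $\V=0$. Then $a=2i\omega$ and $\gamma=1$, and the term $b_0$ of (\ref{UV}) reproduces the result $|\beta|^2=(4M/2\pi\omega')(e^{8\pi M\omega}-1)^{-1}$ found there. In that approximation $\rho=0$ and $\psi_k=-e^{-ikp(u)}$. The radiation after $u_0$ then depends only on $p(u)$ for $u>u_0$, so (c) fails. Results (b) and (c) are effects of backscattering. The long range of the potential matters as well: with a positive cosmological constant the convergence to the thermal state is exponential (Drouot 2017).

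A null shell arrives from infinity and does not satisfy (i). The $s$ wave correction $-M^2/3\pi u^4$ of Gholizadeh Siahmazgi et al.\ (2026) therefore does not conflict with the vanishing of (\ref{resb}) at that order for $\ell=0$. Lochan, Chakraborty and Padmanabhan (2016) address a different inverse problem, the recovery of a non-vacuum initial state of the field.

Several of our tools are borrowed. Backward propagation of an outgoing wave is Hawking's method. The tails are those of Price (1972), and their description by a branch cut is due to Leaver (1986). Relations such as (\ref{stokes}) and (\ref{mono}) belong to the theory of Stokes multipliers; for black holes see Castro et al.\ (2013) and Nasipak (2024). The residues in B.3 amount to the first correction to the renormalized angular momentum of Mano, Suzuki and Takasugi (1996). The last step of section 6 is a version of the known uniqueness theorem for time-dependent potentials (Nizhnik 1971; Dyatlov 2001). To our knowledge the representation (\ref{tail})--(\ref{D}), the law (\ref{resb}) and statement (c) are new.

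\bigskip\noindent{\bf Appendix B: Auxiliary arguments}

\medskip
{\it B.1 Assumption (ii).} For a smooth collapse take $\zeta=v-v_H$. The radial metric is then a smooth even function of $X$, say $\Omega_1^2$, times $dT^2-dX^2$. The radius is odd in $X$, with $r=\Omega_1X(1+O(X^2))$. Hence $W$ is locally bounded.

For dust released from the radius $r_i$ the interior metric is proportional to
\[
\mathcal R(\eta)^2\left(d\eta^2-d\chi^2-\sin^2\!\chi\,d\Sigma^2\right),\qquad \chi\leq\chi_0,\quad \sin^2\chi_0=2M/r_i,
\]
with $\mathcal R=1$ for $\eta\leq0$ and $\mathcal R=\cos^2(\eta/2)$ afterwards. Up to a common scale and a time shift, take $T=\eta$ and $X=\chi$, and continue $\zeta$ linearly beyond $v_0$. The four-velocity of the surface is Lipschitz and timelike up to and including the horizon. This gives the required regularity of $\zeta$ and $e^{-\kappa u}$. Inside the star
\[
W=\ell(\ell+1)\left(\sin^{-2}\chi-\chi^{-2}\right)-1-\mathcal R''/\mathcal R
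\]
is bounded outside the horizon. The normal derivative of $r$ equals $\cos\chi_0$ on both sides of the surface, so $W$ has no delta function there.

\medskip
{\it B.2 The solution $f$ at low frequency.} For large complex $x$ of bounded argument, $\V_1=\V-\ell(\ell+1)/x^2$ is analytic and $O(x^{-3}\ln x)$. On the ray where $z=-i\omega x>0$ write $f=\mathsf k\,Y$, with $\mathsf k=\sqrt{2z/\pi}\,K_{\ell+1/2}(z)$. Then
\[
Y(x)=1+\int_x^\infty\left(\int_x^{x'}\frac{\mathsf k(x')^2}{\mathsf k(x'')^2}\,dx''\right)\V_1(x')Y(x')\,dx'.
\]
Since $\mathsf k$ is positive and decreasing along the ray, the inner integral is at most $|x'-x|$ in modulus. Iteration therefore converges uniformly in $\omega$. As $\omega\to0$ we have $\mathsf k\simeq(2\ell-1)!!\,z^{-\ell}$, and dominated convergence gives $(-i\omega)^\ell f\to(2\ell-1)!!\,y_-$, together with the $x$ derivative. The limit is carried back to real $x$ along an arc of bounded length. It is uniform for bounded $\arg\omega$.

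\medskip
{\it B.3 The function $\Q$ is not identically zero.} Suppose it were. Then $\Mo\phi=\Lambda(\omega)\phi$. The Cauchy data of $\phi$ never vanish and $\det\Mo=1$, so $\Lambda$ is entire, even and free of zeros. Integration of (\ref{rad}) round the circle gives $|\Lambda|\leq\|\Mo\|\leq Ce^{C|\omega|}$. By Hadamard's factorization theorem $\Lambda$ is constant, and so equals 1. Thus $\det(\Mo-1)\equiv0$.

On the other hand, write $\Mo=1+\omega^2\Mo_1+\dots$. First-order perturbation theory gives $[y_1,\Mo_1y_2]=-\oint y_1y_2\,dx$ for static solutions. With $z=r/M-1$, this bilinear form is proportional to
\[
(\mathsf f,\mathsf g)=\oint\frac{dz}{2\pi i}\left(z^2+4z+7+\frac8{z-1}\right)\mathsf f(z)\,\mathsf g(z)
\]
on the span of $P_\ell$ and $Q_\ell$. Using $P_\ell(z)Q_\ell(z)=\frac12\int_{-1}^1P_\ell(y)^2dy/(z-y)$ we find
\[
(P_\ell,P_\ell)=8,\qquad (P_\ell,Q_\ell)=\frac12\int_{-1}^1(y^2+7)P_\ell(y)^2dy>0,\qquad (Q_\ell,Q_\ell)=4\delta_{\ell0}.
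\]
The determinant is negative for $\ell\geq1$, and equals $32-(22/3)^2\neq0$ for $\ell=0$. Hence $\det(\Mo-1)=\omega^4\det\Mo_1+\dots$ is not identically zero, which is a contradiction.

\medskip
{\it B.4 The sign of $\lambda$.} Let $\ell\geq1$. Write the static metric as $\mathcal N^2dt^2-dl^2-r^2d\Sigma^2$, and let a dot denote $r\,d/dl$. Let $\nu$ and $z$ be the logarithmic derivatives, in this sense, of $\mathcal Nr$ and $\phi(0,x)/r$. The sum of the radial and tangential Einstein equations, and the static wave equation, read
\[
\dot\nu=1-\nu^2+\varpi,\qquad \dot z=\ell(\ell+1)-z^2-\nu z,\qquad \varpi=8\pi r^2(p_r+p_t).
\]
At the centre $\nu\to1$ and $z\to\ell$. For $\varpi\geq0$ it follows that $\nu\geq1$ and $z>0$ everywhere, and that $\nu>1$ once $\varpi$ has been positive.

In vacuum $r=M(1+\cosh\vartheta)$ with $\dot\vartheta=1$, and $\nu=\coth\vartheta>1$. So $\varpi$ is not identically zero. The value of $z$ belonging to $y_+$ is
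\[
z_B(\nu)=\frac{d}{d\vartheta}\ln P_\ell(\cosh\vartheta),\qquad z_B(1)=\ell.
\]
Now $P_\ell(\cosh\vartheta)$ is a sum of distinct exponentials with positive coefficients, so its logarithm is strictly convex. Hence $z_B'(\nu)<0$ for $\nu>1$. The difference $e=z-z_B(\nu)$ vanishes at the centre and obeys
\[
\dot e=-(z+z_B+\nu)\,e-z_B'(\nu)\,\varpi.
\]
Thus $e>0$ outside the star. There $e$ has the sign of $[y_+,\phi]=-(2\ell+1)\lambda$, and so $\lambda<0$.

\bigskip\noindent{\bf References}

\medskip
{\small\parindent=0pt

Alford F 2021 {\it A mathematical study of Hawking radiation on collapsing, spherically symmetric spacetimes}, PhD thesis, University of Cambridge

Bachelot A 1999 {\it Ann. Inst. H. Poincar\'e Phys. Th\'eor.} {\bf 70} 41

Calogeracos A 2004 {\it A detailed recalculation of the spectrum of the radiation emitted during gravitational collapse of a spherically symmetric star}, arXiv preprint; see also arXiv:gr-qc/0406075

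Castro A, Lapan J M, Maloney A and Rodriguez M J 2013 arXiv:1304.3781

Drouot A 2017 {\it Ann. Henri Poincar\'e} {\bf 18} 757

Dyatlov G V 2001 {\it Sibirsk. Mat. Zh.} {\bf 42} 52

Fredenhagen K and Haag R 1990 {\it Commun. Math. Phys.} {\bf 127} 273

Gholizadeh Siahmazgi S, Anderson P R and Fabbri A 2025 {\it Phys. Rev.} D {\bf 112} 045013

Gholizadeh Siahmazgi S, Zengino\u{g}lu A, Anderson P R and Fabbri A 2026 arXiv:2611.15746

Gralla S E, Mizuno M and Salamat S 2026 arXiv:2612.17146

Hawking S W 1975 {\it Commun. Math. Phys.} {\bf 43} 199

Leaver E W 1986 {\it Phys. Rev.} D {\bf 34} 384

Lochan K, Chakraborty S and Padmanabhan T 2016 arXiv:1604.04987

Mano S, Suzuki H and Takasugi E 1996 {\it Prog. Theor. Phys.} {\bf 95} 1079

Nasipak Z 2024 arXiv:2412.06503

Newton R G 1982 {\it Scattering Theory of Waves and Particles}, 2nd edn (New York: Springer)

Nizhnik L P 1971 {\it Dokl. Akad. Nauk SSSR} {\bf 196} 1016

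Olver F W J 1974 {\it Asymptotics and Special Functions} (New York: Academic)

Price R H 1972 {\it Phys. Rev.} D {\bf 5} 2419

Wald R M 1975 {\it Commun. Math. Phys.} {\bf 45} 9

Wilson M 2026 arXiv:2604.26840

Xenos K, Anastopoulos C and Terzis A F 2026 arXiv:2606.13383

}

\end{document}
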